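\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\noi}{\noindent}
\newcommand{\qed}{\nopagebreak\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\newcommand{\de}{\delta}
\newcommand{\dc}{\delta_{\rm c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\Omega}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}

\begin{document}

\title{The critical recovery rate of contact processes\\ on hierarchical and other countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noi
We give a necessary and sufficient condition for a contact process on the
hierarchical group to have a positive critical recovery rate. This closes the
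gap between the two conditions of Athreya and Swart. More generally, for every
translation-invariant contact process on every countable group, we determine
the critical recovery rate up to an absolute constant factor. It is comparable
to a weighted geometric mean of the rates at which the infection leaves finite
subgroups. Extinction is proved by comparison with a reversible process of
trees. Survival is proved by renormalizing along a chain of subgroups, each
step being controlled by an oriented version of a Peierls argument of
Hartarsky, Severo and Teixeira.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Main result}

Let $\La$ be a countable group with unit element $0$, and let $a(i,j)\geq0$
$(i\neq j)$ be \emph{infection rates} such that
\begin{equation}\label{rates}
a(ki,kj)=a(i,j)\quad(k\in\La)\qquad\mbox{and}\qquad
|a|:=\sum_{j\neq0}a(0,j)<\infty.
\end{equation}
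We assume neither symmetry nor irreducibility. In the \emph{contact process}
$(\eta_t)_{t\geq0}$, the set $\eta_t\subset\La$ of infected sites loses each
of its elements at the \emph{recovery rate} $\de\geq0$, and gains a site
$j\notin\eta_t$ at rate $\sum_{i\in\eta_t}a(i,j)$. We write $\eta^A$ for the
process started in $A$. The process \emph{survives} if
\[
\vartheta(\de):=\P\big[\eta^{\{0\}}_t\neq\emptyset\ \forall t\geq0\big]
\]
is positive, and $\dc:=\sup\{\de\geq0:\vartheta(\de)>0\}$ is the
\emph{critical recovery rate}. One always has $\dc\leq|a|$. For irreducible
rates on an infinite, finitely generated group, one has $\dc>0$
\cite[Lemma~4.18]{Swa07}. Swart \cite{Swa09} raised the question of survival
on groups that are not finitely generated.

The basic example is the \emph{hierarchical group} $\om_N$ with freedom
$N\geq2$, the direct sum of countably many copies of $\Z/N\Z$. For
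$i=(i_0,i_1,\ldots)\in\om_N$, let $|i|$ be the least $k\geq0$ such that
$i_k=i_{k+1}=\cdots=0$. Given a summable sequence $\alpha_k\geq0$, put
\begin{equation}\label{hier}
a(i,j):=\alpha_{|i-j|}N^{-|i-j|}\quad(i\neq j)\qquad\mbox{and}\qquad
\beta_k:=\sum_{n\geq k}\alpha_n\quad(k\geq1).
\end{equation}
Athreya and Swart \cite[Thm~1]{AS10} proved that $\dc=0$ if
$\liminf_kN^{-k}\log\beta_k=-\infty$. They also proved that $\dc>0$ if $N$ is
a power of two and $\sum_{k\geq m}N^{-k}\log\alpha_k>-\infty$ for some $m$;
for other $N$ they needed this condition with some $N'<N$ in place of $N$. Our
first theorem settles all cases. Throughout, $\log0:=-\infty$.

\begin{theorem}{\bf(The hierarchical group)}\label{T:hier}
Let $N\geq2$ and let the infection rates be as in (\ref{hier}). Then
\begin{equation}\label{crit}
\dc>0\quad\mbox{if and only if}\quad\sum_{k=1}^\infty N^{-k}\log\beta_k>-\infty.
\end{equation}
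Moreover, there is a constant $c>0$, independent of $N$ and of the $\alpha_k$,
such that
\[
c\prod_{k=1}^\infty\beta_k^{(N-1)N^{-k}}\ \leq\ \dc\ \leq\
2e^3\prod_{k=1}^\infty\beta_k^{(N-1)N^{-k}}.
\]
\end{theorem}

For example, if $\alpha_k=\exp(-N^kk^{-s})$ with $s\geq0$, then $\dc>0$ if and
only if $s>1$. So the extinction condition of \cite{AS10} is not sharp, and
$\dc=0$ in the borderline case $\alpha_k=e^{-N^k}$. Since (\ref{crit}) involves
only the tail sums, $\dc$ can be positive when infinitely many $\alpha_k$
vanish, as was guessed in \cite{AS10}.

Theorem~\ref{T:hier} is a special case of a result for all groups. For a
subgroup $H$ of $\La$ and an integer $m\geq1$, put
\[
b(H):=\sum_{j\notin H}a(0,j),\qquad
\psi(m):=\min\big\{b(H):H\mbox{ a subgroup},\ |H|\leq m\big\}.
\]
The minimum is attained, because the subgroups with at most $m$ elements form a
compact subset of $\{0,1\}^\La$ on which $b$ is continuous. The function $\psi$
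is nonincreasing and $\psi(1)=|a|$. We define
\begin{equation}\label{Gamma}
\Ga:=\prod_{m=1}^\infty\psi(m)^{\frac{1}{m(m+1)}}\in\big[0,|a|\big].
\end{equation}
The exponents sum to one, so $\Ga$ is a geometric mean.

\begin{theorem}{\bf(The critical recovery rate up to a constant)}\label{T:main}
There is an absolute constant $C<\infty$ such that the following holds for
every countable group and all infection rates satisfying (\ref{rates}).
\medskip

\noi{\bf(a)} If $\de>2e^3\Ga$, then $\vartheta(\de)=0$.\medskip

\noi{\bf(b)} If $\Ga>0$, then $\vartheta(\de)\geq1-C\de/\Ga$ for all $\de\geq0$.
\medskip

\noi In particular, $\Ga/C\leq\dc\leq2e^3\Ga$, and $\dc>0$ if and only if
$\sum_mm^{-2}\log\psi(m)>-\infty$.
\end{theorem}

On a torsion-free group $\Ga=|a|$, so there $\dc$ is comparable to the total
infection rate, uniformly in the group and the rates. The ratio $\dc/\Ga$ is
not constant. It is at most $1/2$ for the symmetric nearest-neighbor process on
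$\Z$, and it tends to one for symmetric nearest-neighbor processes on free
groups of large rank; see \cite[Ch.~VI]{Lig85} and \cite[Thm~I.4.1]{Lig99}.
Our constant $C$ is explicit but enormous.

\subsection{Discussion and outline}

\subsubsection*{Motivation}

The product (\ref{Gamma}) arises as follows. To occupy $n$ sites, the infection
must build a tree with $n-1$ edges. For any subgroup of order at most $m$, at
least $n/m-1$ of these edges join different cosets. Taking all $m$ into account
at once shows that the total weight of such trees grows at most like
$(2e^3\Ga)^n$. Theorem~\ref{T:main} says that, up to a constant factor in the
recovery rate, this is the only obstruction to survival.

\subsubsection*{Renormalization}

Athreya and Swart replace pairs of sites in $\om_2$ by single sites, using a
random rule to decide whether a pair counts as infected. They obtain an exact
intertwining of Markov processes. We take over from them the idea of a random
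block rule, but we use it differently in three respects.

First, our blocks are cosets of subgroups that are chosen according to the
rates, and they may be arbitrarily large. This is what allows $\beta_k$ to
replace $\alpha_k$. Second, we compare only the probabilities of missing a set,
and construct no coupling. Third, we allow each step to lose a constant factor
for each site of the current lattice. After $k$ steps such a site represents at
least $2^k$ original sites, so all these losses together cost only a constant
factor in $\de$.

\subsubsection*{Survival}

It remains to show that a well-connected block of $n$ sites loses the infection
at a rate that is of $n$-th order in the recovery rate, with constants that do
not depend on the geometry of the block. The individual infection rates may be
arbitrarily small, and a union bound over contours then fails.

For unoriented percolation, this difficulty was recently overcome by Hartarsky,
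Severo and Teixeira \cite{HST26}. They consider a closed cut of minimal weight,
observe that minimality forces certain other edges to be open, and compare its
probability with that of a random cut produced by a version of Karger's
contraction algorithm \cite{Kar93}. Bounding the number of cuts by constructing
a random one goes back to Easo, Severo and Tassion \cite{EST25}. The rule of
always contracting a smallest class is attributed in \cite{HST26} to earlier,
AI-generated work on homogeneous weights. Our Proposition~\ref{P:peierls} adapts
the argument of \cite{HST26} to directed graphs, and we prove it in full.

Jahnel, L\"uchtrath and M\"onch \cite{JLM26} bound the survival probability of
the contact process on a graph from below by a percolation probability on the
same graph. Together with \cite{HST26}, this shows that the critical infection
rate of a transitive graph of superlinear growth is at most a constant divided
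by the degree. Such a comparison cannot yield Theorem~\ref{T:hier}: as soon as
$N^k\beta_{k+1}\to0$, percolation with edge intensities proportional to $a$ has
only finite clusters.

\subsubsection*{Outline}

Section~\ref{S:ext} contains the proof of Theorem~\ref{T:main}~(a). In
Section~\ref{S:comp} we state the renormalization step and the Peierls bound,
list some open problems, and then prove both statements. In
Section~\ref{S:surv} we iterate the renormalization step to obtain
Theorem~\ref{T:main}~(b), and we deduce Theorem~\ref{T:hier}.

\section{Extinction}\label{S:ext}

\subsection{Some general notation}

We use the graphical representation \cite{Lig99}, with independent Poisson
processes of arrows from $i$ to $j$ at rate $a(i,j)$ and of recovery marks at
each site at rate $\de$. We set $a(i,i):=0$. For a nonnegative function $w$ of
two variables, we write $w(A,B):=\sum_{x\in A}\sum_{y\in B}w(x,y)$, and we omit
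the braces around singletons.

By a \emph{tree} we mean a finite tree $T$ whose vertices are distinct elements
of $\La$, which is rooted at $0$, and whose edges $(i,j)$, directed away from
the root, satisfy $a(i,j)>0$. We call $i^{-1}j$ the \emph{label} of the edge
$(i,j)$. With $|T|$ denoting the number of vertices, put
\[
Z_n:=\sum_{T:\,|T|=n}\ \prod_{(i,j)\in T}a(i,j).
\]

\subsection{Extinction}

{\bf Proof of Theorem~\ref{T:main}~(a)} If $\psi(m)=0$ for some $m$, then the
infection is confined to a finite subgroup and dies out for every $\de>0$. We
may therefore assume that all $\psi(m)$ are positive and, after rescaling time,
that $|a|=1$.

We first show that the process dies out if $\sum_n\de^{-n}Z_n<\infty$. We use a
process of trees $(T_t)_{t\geq0}$ in the spirit of Puha's uniform model
\cite{Puh99}, started from the tree $\{0\}$. An arrow from $i\in T_t$ to
$j\notin T_t$ adds the edge $(i,j)$. A recovery mark at a leaf other than the
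root removes that leaf. All other arrows and marks are ignored. Then
$\eta^{\{0\}}_t$ is always contained in the vertex set of $T_t$.

The Markov chain $(T_t)$ is irreducible, and it does not explode since its
growth is dominated by a Yule process. The measure
$T\mapsto\prod_{(i,j)\in T}(a(i,j)/\de)$ is reversible, and finite by
assumption. Hence the chain spends an infinite amount of time in the state
$\{0\}$. The recovery marks at $0$ are independent of the chain, so almost
surely one of them occurs while $T_t=\{0\}$. At that moment the infection is
extinct.

It now suffices to prove that
\begin{equation}\label{growth}
\limsup_{n\to\infty}Z_n^{1/n}\leq2e^3\Ga.
\end{equation}
Choose subgroups $H_m$ with $|H_m|\leq m$ and $b(H_m)=\psi(m)$. For $g$ with
$a(0,g)>0$, put
\[
\phi(g):=\min\big\{m(m+1)\psi(m):g\notin H_m\big\},\qquad
p(g):=a(0,g)/\phi(g).
\]
The minimum exists and is positive, since $g\notin H_1$, and since $g\notin H_m$
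implies $\psi(m)\geq a(0,g)$. We have
\[
\sum_gp(g)\leq\sum_{m=1}^\infty\frac{b(H_m)}{m(m+1)\psi(m)}=1.
\]
A tree with $n$ vertices, together with one of the $(n-1)!$ numberings of its
non-root vertices, is determined by an abstract tree on $n$ numbered vertices
and the labels of its edges. By Cayley's formula,
\begin{equation}\label{cayley}
\sum_{T:\,|T|=n}\ \prod_{(i,j)\in T}p(i^{-1}j)\leq\frac{n^{n-2}}{(n-1)!}\leq e^n.
\end{equation}

Fix a tree with $n$ vertices. For $1\leq k<n$, let $m_k:=\lceil n/k\rceil-1$,
so that $1\leq m_k<n/k$. If we delete all edges whose label is not in $H_{m_k}$,
then each remaining component lies in a left coset of $H_{m_k}$. There are thus
at least $n/m_k>k$ components, and at least $k$ edges were deleted. It follows
that the $k$-th smallest of the $n-1$ values $\phi(i^{-1}j)$ is at most
$m_k(m_k+1)\psi(m_k)$. Since $m_k(m_k+1)\leq2(n/k)^2$ and
$\prod_{k<n}(n/k)\leq e^n$, we obtain from (\ref{cayley}) that
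\[
Z_n\leq(2e^3)^n\prod_{k=1}^{n-1}\psi(m_k).
\]
For fixed $m$, the number of $k$ with $m_k=m$ is $n/(m(m+1))+O(1)$. As
$\psi\leq1$, the left-hand side of (\ref{growth}) is at most
$2e^3\prod_{m\leq m'}\psi(m)^{1/(m(m+1))}$ for every $m'$. Letting
$m'\to\infty$ proves (\ref{growth}).\qed

\section{Comparison of contact processes}\label{S:comp}

\subsection{A renormalization step}

For the rest of the paper we fix the absolute constants
\begin{equation}\label{const}
M:=10^6,\qquad d:=4M,\qquad K:=4d,\qquad\eps:=e^{-K},\qquad\kappa:=e^{26M}.
\end{equation}

We will work with contact processes in discrete time. Let $V$ be a countable
set, let $0<q<1$, and let $w:V\times V\to[0,\infty)$ vanish on the diagonal and
have bounded row sums. We give $V\times\Z_+$ \emph{vertical edges}
$(x,s)\to(x,s+1)$, open with probability $1-q$, and, whenever $w(x,y)>0$,
\emph{diagonal edges} $(x,s)\to(y,s+1)$, open with probability $1-e^{-w(x,y)}$.
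All edges are independent. Let $Y^A_t$ be the set of $y$ such that $(y,t)$ can
be reached from $A\times\{0\}$ along open edges. We call $Y$ the
\emph{$(w,q)$-process}. It maps finite sets to finite sets almost surely, and
\begin{equation}\label{onestep}
\P\big[Y^A_1\cap B=\emptyset\big]=q^{|A\cap B|}e^{-w(A,B)}
\qquad(A\mbox{ finite},\ B\subset V).
\end{equation}

Assume that $\Ga>0$. Then $\La$ is infinite and $b(H)>0$ for each finite
subgroup $H$. On the set $\La/H$ of left cosets, define
\begin{equation}\label{wH}
w_H(x,y):=\frac{d}{|H|\,b(H)}\,a(x,y)\quad(x\neq y),\qquad w_H(x,x):=0.
\end{equation}
These weights are invariant under the transitive action of $\La$ on $\La/H$.
All their row sums equal $d$. So do all column sums, because
$a(j,0)=a(0,j^{-1})$ and $\La\setminus H$ is closed under inversion. Let
$s_t(H,q)$ denote the probability that the $(w_H,q)$-process started from one
point is nonempty at time $t$.

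\begin{proposition}{\bf(Renormalization step)}\label{P:ren}
Assume that $\Ga>0$. For each finite subgroup $H$ there is a subgroup
$H'\supsetneq H$ such that the following holds for all $0<q\leq1/\kappa$ and
$t\in\Z_+$.\medskip

\noi{\bf(a)} If $H'$ is infinite, then $s_t(H,q)\geq1-\kappa q$.\medskip

\noi{\bf(b)} If $H'$ is finite and
\begin{equation}\label{qprime}
q':=(\kappa q)^{|H'|/|H|}\,\frac{b(H)}{b(H')}
\end{equation}
is at most $1/\kappa$, then $s_{2t}(H,q)\geq(1-\kappa q)\,s_t(H',q')$.
\end{proposition}

Formula (\ref{qprime}) has a simple meaning. To lose the infection, a block
needs a recovery at each of its $|H'|/|H|$ sites. In order to see infections
between blocks, time must be sped up by a factor of about $b(H)/b(H')$.

\subsection{A Peierls bound for directed graphs}

Consider a directed graph with countable vertex set $U$ and edge weights
$v(e)>0$, in which the edges are independently open, $e$ being open with
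probability at most $v(e)$. For $W\subset U$, let $\partial W$ be the set of
edges with exactly one endpoint in $W$, regardless of their direction. Put
$\|W\|:=v(\partial W)$, where $v$ of a set of edges denotes its total weight,
and assume that $\|W\|<\infty$ for finite $W$.

Let $S,F\subset U$ be disjoint, finite and nonempty. A \emph{cut} is a set $D$
with $S\subset D\subset S\cup F$. It is \emph{blocking} if no open edge points
from $D$ to $U\setminus D$. A blocking cut is \emph{lightest} if it minimizes
$\|D\|$ among all blocking cuts.

\begin{proposition}{\bf(Peierls bound)}\label{P:peierls}
Assume that
\begin{equation}\label{iso}
\|W\|\geq\tfrac{1}{11}M\sqrt{|W|}\qquad(W\subset F,\ |W|\leq|F|/2).
\end{equation}
Then, for every nonempty family ${\cal D}$ of cuts,
\[
\P\big[\mbox{some $D\in{\cal D}$ is a lightest blocking cut}\big]
\leq2\max_{D\in{\cal D}}\,e^{\|D\|/5}\,\P[D\mbox{ is blocking}].
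\]
\end{proposition}

In general $\|D\|$ can be much larger than the weight of the edges pointing out
of $D$. In our application the row and column sums agree, and this will keep
the two quantities comparable.

\subsection{Discussion}

Our results leave the following questions open.

$1^\circ$ What are the best constants in Theorem~\ref{T:main}? In particular, is
$\dc\leq\Ga$ always?

$2^\circ$ For symmetric rates, is $\Ga$ comparable to the Fuglede--Kadison
determinant of the associated Laplacian, that is, to the exponential of the
tree entropy \cite{Lyo10}? This would give a description of $\dc$ that does not
mention subgroups.

$3^\circ$ Proposition~\ref{P:peierls} uses no group structure. Is there a
version of Theorem~\ref{T:main}~(b) for inhomogeneous lattices, with an
isoperimetric profile in the role of $\psi$?

\subsection{Random contractions}

{\bf Proof of Proposition~\ref{P:peierls}} For a cut $D$, let $E_D$ be the
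following event: whenever $W\subset F$ is contained in $D$ or in $U\setminus D$
and satisfies
\begin{equation}\label{flip}
v(\partial W\cap\partial D)>v(\partial W\setminus\partial D),
\end{equation}
some edge of $\partial W\setminus\partial D$ is open. This event is independent
of the edges in $\partial D$.

If $D$ is a lightest blocking cut, then $E_D$ occurs. Indeed, for $W$ as above,
the symmetric difference $D\triangle W$ is a cut with boundary
$\partial D\triangle\partial W$. It is lighter than $D$ by (\ref{flip}), so some
open edge $e$ points out of it. If $e\in\partial D\setminus\partial W$, then
both its endpoints lie outside $W$, and $e$ points out of $D$, which is
impossible. Hence $e\in\partial W\setminus\partial D$. The probability to be
estimated is therefore at most
$\sum_{D\in{\cal D}}\P[D\mbox{ is blocking}]\,\P[E_D]$, and it suffices to show
that
\begin{equation}\label{total}
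\sum_De^{-\|D\|/5}\,\P[E_D]\leq2.
\end{equation}

Given the configuration $\omega$ of open edges, put
$\hat v(e):=v(e)+1_{\{e\text{ open}\}}$. Then $\E[\hat v(e)]\leq2v(e)$. We
construct a random cut $\Delta$ as follows. Start with the partition of $U$ into
the two \emph{terminal} classes $S$ and $U\setminus(S\cup F)$, and the
\emph{free} classes $\{z\}$ with $z\in F$. As long as there are at least two
free classes, select a free class $W$ of least cardinality, breaking ties by a
fixed rule. Choose an edge of $\partial W$ with probability proportional to
$\hat v$, and merge $W$ with the class of its other endpoint. The new class is
terminal if that class was terminal, and free otherwise. When a single free
class is left, merge it with one of the two terminal classes according to a
fair coin. Let $\Delta$ be the class containing $S$.

Fix a cut $D$ and a configuration $\omega\in E_D$. As long as no edge of
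$\partial D$ has been chosen, every class lies on one side of $D$. If no such
edge is ever chosen and the coin falls the right way, then $\Delta=D$. Consider
a step before which no edge of $\partial D$ has been chosen, and in which $W$ is
selected. The probability of avoiding $\partial D$ in this step is
$(1+x/y)^{-1}$, where
\[
x:=\hat v(\partial W\cap\partial D),\qquad y:=\hat v(\partial W\setminus\partial D).
\]
Since $|W|\leq|F|/2$, we have $h:=\|W\|/2\geq M\sqrt{|W|}/22\geq1$. If
(\ref{flip}) fails, then $y\geq h$, so $\log(1+x/y)\leq x/h$. If (\ref{flip})
holds, then $x\geq h$ and, because $\omega\in E_D$, also $y\geq1$, so
$\log(1+x/y)\leq\sqrt x\leq x/\sqrt h$. In both cases
\begin{equation}\label{cost}
\log(1+x/y)\leq x/\sqrt h\leq\tfrac{1}{200}\,|W|^{-1/4}\,\hat v(\partial W\cap\partial D).
\end{equation}
A selected class is merged either into a terminal class or with a free class
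that is at least as large. Hence the cardinality at least doubles from one
selected class containing a given vertex to the next. Each edge has two
endpoints and $\sum_{k\geq0}2^{-k/4}<7$. So along every run that avoids
$\partial D$, the right-hand sides of (\ref{cost}) sum to at most
$\frac{14}{200}\hat v(\partial D)$. It follows that
\[
\P[\Delta=D\,|\,\omega]\geq\tfrac12\,1_{E_D}\,e^{-\hat v(\partial D)/10}.
\]
By the independence of $E_D$ and $\hat v(\partial D)$ and Jensen's inequality,
$\P[\Delta=D]\geq\frac12\P[E_D]\,e^{-\|D\|/5}$. Summing over $D$ gives
(\ref{total}).\qed

\subsection{Definition of the blocks}

We call weights $w$ on a set $V$ \emph{admissible} if
\begin{itemize}
\item[(i)] there is a $d_V\leq d$ such that $w(x,V)=w(V,x)=d_V$ for all $x\in V$;
\item[(ii)] $w(A,V\setminus A)\geq M$ for all finite $A\subset V$ with
$\emptyset\neq A\neq V$.
\end{itemize}
The blocks in the next lemma are the `strong components' familiar from the
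theory of graph sparsification \cite{BK15}.

\begin{lemma}{\bf(Choice of the subgroup)}\label{L:group}
Assume that $\Ga>0$. For each finite subgroup $H$ there is a subgroup
$H'\supsetneq H$ such that the restriction of $w_H$ to $H'/H$ is admissible.
\end{lemma}
{\bf Proof} Write $w:=w_H$ and $X:=\La/H$. Call $W\subset X$ \emph{strong} if
\[
w(A,W\setminus A)+w(W\setminus A,A)\geq2M
\]
for all finite $A\subset W$ with $\emptyset\neq A\neq W$. A union of strong sets
with a common point is strong, since a set that splits the union splits one of
its members.

There is a strong set with at least two points. To see this, suppose first that
some finite nonempty $W$ satisfies $w(W,W)>2M(|W|-1)$, and take a minimal such
$W$. Then $|W|\geq2$. For each proper nonempty $A\subset W$, minimality gives
$w(A,A)+w(W\setminus A,W\setminus A)\leq2M(|W|-2)$, so $W$ is strong. If there is
no such $W$, then $w(A,X\setminus A)=4M|A|-w(A,A)\geq2M$ for all finite nonempty
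$A$, so $X$ itself is strong.

Let $V$ be the union of all strong sets containing the point $H\in X$. Then $V$
is strong, and $|V|\geq2$ by transitivity. If $g\in\La$ and $gV$ meets $V$, then
$gV\cup V$ and $g^{-1}V\cup V$ are strong, whence $gV=V$. Therefore
$H':=\{g:gV=V\}$ is a subgroup containing $H$, and $V=H'/H$. Since
$H'\setminus H$ is closed under inversion, (i) holds with
$d_V=d\,(1-b(H')/b(H))$. By (i), $w(A,V\setminus A)=w(V\setminus A,A)$ for finite
$A\subset V$, so (ii) holds because $V$ is strong.\qed

\subsection{Reduction to a single block}

We now prove Proposition~\ref{P:ren}, using the following estimates, whose proof
is postponed to Section~\ref{S:block}.

\begin{lemma}{\bf(Single-block system)}\label{L:block}
Let $w$ be admissible weights on $V$, let $0<q\leq1/\kappa$, and let $Y$ be the
$(w,q)$-process.\medskip

\noi{\bf(a)} If $V$ is infinite, then
$\P[Y^{\{x\}}_t\neq\emptyset\ \forall t]\geq1-\kappa q$ for all $x\in V$.\medskip

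\noi{\bf(b)} Let $2\leq n:=|V|<\infty$, and put $\rho:=4e^Mq/\eps$ and
$\sigma:=2(2\rho)^n$. Then, for all nonempty $A\subset V$, all $x\in V$ and all
integers $t\geq100n$,
\begin{align}
\E\big[\rho^{|Y^A_t|}\big]&\leq\eps\rho^{|A|}+t\sigma,\label{drift}\\
\P\big[x\notin Y^A_t\big]&\leq\eps/2+t\sigma.\label{fill}
\end{align}
\end{lemma}

Note that $\rho=4e^{17M}q\leq\min\{\kappa q,1/4\}$. We also need two elementary
facts.

\begin{lemma}{\bf(Thinning)}\label{L:thin}
Let $0\leq y\leq K$. Then $\eps+(1-\eps)e^{-y}\leq e^{-y/2}$. If $z$ is a random
variable with values in $[0,y]$ and $\E[z]\geq(1-\eps)y$, then
$\E[e^{-z}]\leq e^{-y/2}$.
\end{lemma}
{\bf Proof} The function $y\mapsto\log(\eps+(1-\eps)e^{-y})$ is convex, vanishes
at $0$, and is at most $\log2-K\leq-K/2$ at $K$. This gives the first claim.
Bounding $e^{-z}$ by its chord on $[0,y]$ gives
$\E[e^{-z}]\leq\eps+(1-\eps)e^{-y}$, and hence the second.\qed

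\begin{lemma}{\bf(Iteration)}\label{L:iter}
Let $Y'$ be a $(w',q')$-process on a set $V'$. Let $(\xi^A_t)_{t\in\Z_+}$ be a
Markov chain with initial state $A$, and let $\pi$ assign to each of its states
a random finite subset of $V'$, using independent randomness. Assume that
\begin{equation}\label{inter}
\P\big[\pi(\xi^A_1)\cap B=\emptyset\big]\leq\P\big[Y'^{\,\pi(A)}_1\cap B=\emptyset\big]
\end{equation}
for all states $A$ and all $B\subset V'$. Then
$\P[\pi(\xi^A_t)=\emptyset]\leq\P[Y'^{\,\pi(A)}_t=\emptyset]$ for all $A$ and $t$.
\end{lemma}
{\bf Proof} We use induction on $t$, the case $t=0$ being trivial. In an
independent copy of the percolation defining $Y'$, let $B_t$ be the set of
$x\in V'$ such that an open path with $t$ edges starts at $(x,0)$. Then
$\P[Y'^{A'}_t=\emptyset]=\P[A'\cap B_t=\emptyset]$ for all $A'$. By the Markov
property, the induction hypothesis and (\ref{inter}),
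\[
\P\big[\pi(\xi^A_{t+1})=\emptyset\big]\leq\P\big[\pi(\xi^A_1)\cap B_t=\emptyset\big]
\leq\P\big[Y'^{\,\pi(A)}_1\cap B_t=\emptyset\big]
=\P\big[Y'^{\,\pi(A)}_{t+1}=\emptyset\big].
\]
\qed

\noi{\bf Proof of Proposition~\ref{P:ren}} Take $H'$ from Lemma~\ref{L:group}.
Part~(a) follows from Lemma~\ref{L:block}~(a) by restricting the process to
$H'/H$.

For part~(b), let $Y$ be the $(w,q)$-process and $Y'$ the $(w',q')$-process,
where $w:=w_H$ and $w':=w_{H'}$. We regard the elements of $\La/H'$ as
\emph{blocks} $Q\subset\La/H$, each consisting of $n:=|H'|/|H|\geq2$ points. The
restriction of $w$ to any block is admissible. Let $\rho$ and $\sigma$ be as in
Lemma~\ref{L:block}, and put
\[
\theta:=\frac{b(H')}{b(H)}\leq1,\qquad\tau:=100n,\qquad
\ell:=\lceil2/\theta\rceil,\qquad\gamma:=\frac{4}{n\theta\ell}\leq1,\qquad
L:=2\tau+\ell.
\]
By (\ref{wH}), distinct blocks satisfy $w(Q,Q')=n\theta\,w'(Q,Q')$, so that
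\begin{equation}\label{scale}
\gamma\ell\,w(Q,Q')=4w'(Q,Q').
\end{equation}
Since $L\leq202n/\theta$ and $n\leq2^n$, we have
\begin{equation}\label{Lsig}
2e^{2d}L\sigma\leq808\,e^{8M}(16e^{17M}q)^n/\theta\leq q'.
\end{equation}
As $q'\leq1/\kappa$, this implies $L\sigma\leq\eps/2$.

For finite $A\subset\La/H$, delete each point of $A$ independently with
probability $\rho$, and let $\pi(A)$ be the set of blocks that contain a
remaining point. We will verify (\ref{inter}) for the chain $\xi_t:=Y_{Lt}$.
Lemma~\ref{L:iter} then gives
$s_{2t}(H,q)\geq s_{Lt}(H,q)\geq(1-\rho)s_t(H',q')$, which proves~(b).

Fix a finite $A\subset\La/H$ and a set $B$ of blocks. Let $\bar A$ be the set of
blocks that meet $A$, and put $I:=\bar A\setminus B$ and $J:=B\setminus\bar A$.
We show that the number
\[
R:=e^{-w'(I,J)}\prod_{Q\in\bar A\cap B}\big(\eps\rho^{|A\cap Q|}+L\sigma\big)
\]
lies between the two sides of (\ref{inter}).\medskip

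\noi\emph{The right-hand side.} Since $\pi(A)\subset\bar A$ and $w'$ has row and
column sums $d$, we have $w'(\pi(A),B)\leq w'(I,J)+2d\,|\bar A\cap B|$. By
(\ref{onestep}), the right-hand side of (\ref{inter}) is at least
\[
e^{-w'(I,J)}\prod_{Q\in\bar A\cap B}e^{-2d}
\Big(\rho^{|A\cap Q|}+\big(1-\rho^{|A\cap Q|}\big)q'\Big).
\]
This is at least $R$, by (\ref{Lsig}) and because $\eps\leq e^{-2d}$ and
$\rho\leq1/2$.\medskip

\noi\emph{The left-hand side.} This equals
$\E\big[\prod_{Q\in B}\rho^{|Y^A_L\cap Q|}\big]$, which can only increase if we
close edges. We keep all edges within blocks. We also keep the edges
$(x,s)\to(y,s+1)$ for which $x$ lies in a block of $I$, $y$ lies in a block of
$J$, and $\tau\leq s<\tau+\ell$, but we thin them so that they are open with
probability $1-e^{-\gamma w(x,y)}$. We close all other edges, and call the
resulting process $\tilde Y$.

The blocks of $\bar A$ now evolve as independent single-block systems. Those in
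$\bar A\cap B$ are independent of all other blocks, and by (\ref{drift}) each of
them contributes a factor of at most $\eps\rho^{|A\cap Q|}+L\sigma$. It remains
to show that
\begin{equation}\label{Jpart}
\E\Big[\prod_{Q'\in J}\rho^{|\tilde Y_L\cap Q'|}\Big]\leq e^{-w'(I,J)}.
\end{equation}

Condition on the evolution in the blocks of $I$. The blocks of $J$ are then
independent. The probability that no open edge enters $Q'\in J$ from an infected
point outside $Q'$ is $e^{-y_{Q'}}$, where
\[
y_{Q'}:=\gamma\sum_{Q\in I}\sum_{s=\tau}^{\tau+\ell-1}w(\tilde Y_s\cap Q,Q')\leq4d=K
\]
by (\ref{scale}). If there is such an edge, then it infects a point of $Q'$ at
least $\tau$ steps before time $L$. The edges within $Q'$ are independent of the
entering edges, so in this case the conditional expectation of
$\rho^{|\tilde Y_L\cap Q'|}$ is at most $\eps\rho+L\sigma\leq\eps$, by
(\ref{drift}). Altogether, by Lemma~\ref{L:thin}, the block $Q'$ contributes a
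factor of at most $\eps+(1-\eps)e^{-y_{Q'}}\leq e^{-y_{Q'}/2}$.

Finally, write $\frac12\sum_{Q'\in J}y_{Q'}=\sum_{Q\in I}z_Q$, where
\[
z_Q:=\frac\gamma2\sum_{s=\tau}^{\tau+\ell-1}\sum_{Q'\in J}w(\tilde Y_s\cap Q,Q').
\]
The variables $z_Q$ are independent. By (\ref{scale}), we have
$0\leq z_Q\leq2w'(Q,J)\leq K$. By (\ref{fill}), each point of $Q$ is infected
with probability at least $1-\eps$ at each of the times $s$ in the sum, so
$\E[z_Q]\geq(1-\eps)\,2w'(Q,J)$. Lemma~\ref{L:thin} gives
$\E[e^{-z_Q}]\leq e^{-w'(Q,J)}$, and (\ref{Jpart}) follows.\qed

\subsection{The single-block system}\label{S:block}

{\bf Proof of Lemma~\ref{L:block}} Put $r:=e^Mq=\eps\rho/4$. We apply
Proposition~\ref{P:peierls} to the space-time graph. Its vertex set is
$U:=V\times\Z_+$ if $V$ is infinite. If $|V|=n<\infty$, we take
$U:=V\times\{0,\ldots,t\}$, where for the moment $100n\leq t\leq200n$. Vertical
edges get the weight $M$, and the diagonal edge $(x,s)\to(y,s+1)$ gets the
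weight $w(x,y)$. For $W\subset U$, we call $W_s:=\{x:(x,s)\in W\}$ the
\emph{layers} of $W$, and we say that a layer is \emph{full} if it equals $V$.
The sets $U\cap(\{x\}\times\Z_+)$ are the \emph{columns}.\medskip

\noi\emph{Step 1: isoperimetry.} Let $W\subset U$ be finite. The edges between
times $s$ and $s+1$ contribute at least $M$ to $\|W\|$, unless $W_s$ and
$W_{s+1}$ are both empty or both full. Indeed, if $W_s\neq W_{s+1}$, then
$\partial W$ contains a vertical edge, and otherwise we use property~(ii) of
admissible weights.

Suppose that $W$ is nonempty and has no full layer, as is automatic for infinite
$V$. Let $W$ have $h$ nonempty layers and meet $k$ columns. By the previous
remark, $\|W\|\geq Mh/2$. If $W$ contains no whole column, then each of the $k$
columns contains an edge of $\partial W$, so $\|W\|\geq Mk$. If $W$ contains a
column, then $V$ is finite and $h=t+1\geq2k$, so again $\|W\|\geq Mk$. Since
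$|W|\leq hk$, we get $\|W\|\geq M\sqrt{|W|/2}$.

Now let $V$ be finite and $|W|\leq|U|/2$. If $W$ has no empty layer, then the
same bound follows by considering $U\setminus W$. If $W$ has both a full and an
empty layer, then $\|W\|\geq Mn$, while $|W|\leq n(t+1)/2\leq101n^2$. Hence
(\ref{iso}) holds for every choice of $F$.\medskip

\noi\emph{Step 2: the weight of a cut.} Let $D\subset U$ be finite. If $V$ is
infinite, let $t$ denote a time from which on all layers of $D$ are empty. Put
\[
\nu:=\sum_{s<t}|D_s\setminus D_{s+1}|,\qquad
\lambda:=\sum_{s<t}w(D_s,V\setminus D_{s+1}).
\]
Then $\P[D\mbox{ is blocking}]=q^\nu e^{-\lambda}$. We have
$|D_{s+1}\setminus D_s|-|D_s\setminus D_{s+1}|=|D_{s+1}|-|D_s|$, and by
property~(i) of admissible weights,
\[
w(V\setminus D_s,D_{s+1})-w(D_s,V\setminus D_{s+1})=d_V\big(|D_{s+1}|-|D_s|\big).
\]
Summing over $s$ gives $\|D\|=2(M\nu+\lambda)+(M+d_V)(|D_t|-|D_0|)$. Therefore
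\begin{equation}\label{weight}
e^{\|D\|/5}\,\P[D\mbox{ is blocking}]
=r^\nu\exp\Big(-\tfrac{3}{10}\|D\|+\tfrac12(M+d_V)\big(|D_t|-|D_0|\big)\Big).
\end{equation}

\noi\emph{Step 3: infinite blocks.} Let $V$ be infinite and $S:=\{(x,0)\}$. For
any finite $F$, every cut has $\nu\geq1$ and $D_t=\emptyset$. By (\ref{weight})
and Proposition~\ref{P:peierls}, a blocking cut exists with probability at most
$2r$. If $Y^{\{x\}}$ dies out, then the set of points reached from $(x,0)$ is
almost surely finite, and it is a blocking cut once $F$ is large enough. Letting
$F$ increase to $U\setminus S$, we see that the extinction probability is at most
$2r\leq\kappa q$. This proves~(a).\medskip

\noi\emph{Step 4: crossing a finite block.} We claim that for $A,B\subset V$ and
$100n\leq t\leq200n$,
\begin{equation}\label{cross}
\P\big[Y^A_t\cap B=\emptyset\big]\leq
2\max\big\{r^{|A|},\ r^{|B|},\ e^{-25Mn}r^{|A\cap B|}\big\}.
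\end{equation}
We may assume that $A$ and $B$ are nonempty. Take $S:=A\times\{0\}$ and
$F:=U\setminus(S\cup(B\times\{t\}))$. If $Y^A_t\cap B=\emptyset$, then the points
reached from $S$ form a blocking cut, so there is a lightest blocking cut $D$.

If $D$ has an empty layer, then $D_t=\emptyset$, since otherwise emptying all
later layers would give a strictly lighter blocking cut. Similarly, if $D$ has a
full layer, then $D_0=V$, since otherwise we could fill all earlier layers. So
$D$ is of one of the following three types.
\begin{itemize}
\item $D_t=\emptyset$. Then $\nu\geq|A|$, and (\ref{weight}) is at most $r^{|A|}$.
\item $D_0=V$. Then $\nu\geq|B|$, and (\ref{weight}) is at most $r^{|B|}$.
\item No layer is empty or full. Then $\nu\geq|A\cap B|$, and
$\|D\|\geq Mt\geq100Mn$ by Step~1. Since $M+d_V\leq5M$, (\ref{weight}) is at most
$e^{-25Mn}r^{|A\cap B|}$.
\end{itemize}
Proposition~\ref{P:peierls}, applied to the family of cuts of these three types,
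gives (\ref{cross}).\medskip

\noi\emph{Step 5: proof of (b).} Put $\tau:=100n$ and let $A\neq\emptyset$.
Assume first that $\tau\leq t\leq2\tau$. Let $B$ be an independent random set
that contains each point of $V$ independently with probability $1-\rho$. Then
$\E[r^{|W\cap B|}]\leq(2\rho)^{|W|}$ for all $W\subset V$, and (\ref{cross}) gives
\begin{equation}\label{short}
\E\big[\rho^{|Y^A_t|}\big]=\P\big[Y^A_t\cap B=\emptyset\big]
\leq2r^{|A|}+2(2\rho)^n+2e^{-25Mn}(2\rho)^{|A|}\leq\eps\rho^{|A|}+\sigma.
\end{equation}
Here we used $r=\eps\rho/4$ and $2^{n+1}e^{-25Mn}\leq\eps/2$. Taking $B=\{x\}$ in
(\ref{cross}) instead, we obtain
\begin{equation}\label{shortfill}
\P[x\notin Y^A_t]\leq2\max\{r,e^{-25Mn}\}\leq\eps/4.
\end{equation}

For general $t\geq\tau$, choose $0=t_0<\cdots<t_k=t$ with increments in
$[\tau,2\tau]$. Put
\[
u_j:=\E\big[\rho^{|Y^A_{t_j}|}1_{\{Y^A_{t_j}\neq\emptyset\}}\big],\qquad
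p_j:=\P\big[Y^A_{t_j}=\emptyset\big].
\]
By (\ref{short}) and the Markov property,
$u_{j+1}+p_{j+1}-p_j\leq\eps u_j+\sigma$. Summing over $j<k$ and using
$\eps\leq1$, we find $u_k+p_k\leq\eps u_0+k\sigma$, which implies (\ref{drift}).
Finally, for $t>2\tau$, we apply the Markov property at time $t-\tau$, together
with (\ref{shortfill}) and (\ref{drift}), to get
\[
\P[x\notin Y^A_t]\leq\eps/4+\P[Y^A_{t-\tau}=\emptyset]
\leq\eps/4+\eps\rho+t\sigma\leq\eps/2+t\sigma.
\]
Together with (\ref{shortfill}), this proves (\ref{fill}).\qed

\section{Survival}\label{S:surv}

\subsection{Survival bounds}

To start the renormalization, we pass from continuous to discrete time.

\begin{lemma}{\bf(Discretization)}\label{L:disc}
Assume that $\Ga>0$ and that $q_0:=\kappa\de/|a|$ satisfies
$0<q_0\leq1/\kappa$. Then $\vartheta(\de)\geq\lim_{t\to\infty}s_t(\{0\},q_0)$.
\end{lemma}
{\bf Proof} Put $h:=K/|a|$ and $w:=w_{\{0\}}=ha/4$. By Lemma~\ref{L:iter}, with
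$\xi_t:=\eta_{ht}$ and $\pi$ the identity, and by (\ref{onestep}), it suffices to
show that
\begin{equation}\label{disc}
\P\big[\eta^A_h\cap B=\emptyset\big]\leq q_0^{|A\cap B|}e^{-w(A,B)}
\qquad(A\mbox{ finite},\ B\subset\La).
\end{equation}
Call a site \emph{good} if it has no recovery mark in $[0,h]$. Each site fails to
be good with probability at most $\de h\leq\eps$. Put $I:=A\setminus B$ and
$J:=B\setminus A$. If $\eta^A_h\cap B=\emptyset$, then no site of $A\cap B$ is
good, and during $[0,h]$ there is no arrow from a good site of $I$ to a good site
of $J$. These two events are independent, and the first has probability at most
$(\de h)^{|A\cap B|}$.

Let $I'$ be the set of good sites of $I$. Since $ha(I',j)\leq K$ and
$ha(i,J)\leq K$, two applications of Lemma~\ref{L:thin} bound the probability of
the second event by
\[
\E\Big[\prod_{j\in J}\big(\eps+(1-\eps)e^{-ha(I',j)}\big)\Big]
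\leq\E\big[e^{-ha(I',J)/2}\big]\leq e^{-ha(I,J)/4}=e^{-w(I,J)}.
\]
Now (\ref{disc}) follows from $w(A,B)\leq w(I,J)+2d\,|A\cap B|$ and
$e^{2d}\de h\leq q_0$.\qed

\subsection{The critical recovery rate}

{\bf Proof of Theorem~\ref{T:main}~(b)} We prove the claim with $C:=2\kappa^4$.
Put $u:=\kappa^4\de/\Ga$. We may assume that $0<u\leq1/2$, since otherwise there
is nothing to prove.

Let $H_0:=\{0\}$. As long as $H_k$ is finite, let $H_{k+1}:=H_k'$ be the subgroup
given by Proposition~\ref{P:ren}. For the finite members of this chain, put
$m_k:=|H_k|\geq2^k$ and $b_k:=b(H_k)$, and define
\[
q_0:=\kappa\de/|a|,\qquad q_{k+1}:=(\kappa q_k)^{m_{k+1}/m_k}\,\frac{b_k}{b_{k+1}}.
\]
Taking logarithms, we find
\begin{equation}\label{logq}
\frac{\log q_k}{m_k}=\log q_0+\sum_{j<k}\frac{\log\kappa}{m_j}
+\sum_{j<k}\frac{\log(b_j/b_{j+1})}{m_{j+1}}.
\end{equation}
The first sum is at most $2\log\kappa$. In the second sum we substitute
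$1/m_{j+1}=\sum_{m\geq m_{j+1}}1/(m(m+1))$ and change the order of summation. For
fixed $m$, the sum over $j$ telescopes to $\log(|a|/b_i)$, where $i\leq k$ is the
largest index with $m_i\leq m$. Since $b_i\geq\psi(m)$, the second sum in
(\ref{logq}) is at most
\[
\sum_{m=1}^\infty\frac{\log(|a|/\psi(m))}{m(m+1)}=\log(|a|/\Ga).
\]
Thus $q_k\leq(\kappa^3\de/\Ga)^{m_k}$, and therefore
\[
\kappa q_k\leq u^{m_k}\leq u^{k+1},\qquad\sum_k\kappa q_k\leq2u.
\]
In particular, all $q_k$ are at most $1/\kappa$. Applying
Proposition~\ref{P:ren}~(b) repeatedly, we get, whenever $H_k$ is finite,
\[
s_{2^kt}(H_0,q_0)\geq s_t(H_k,q_k)\prod_{j<k}(1-\kappa q_j).
\]
If all $H_k$ are finite, we take $t=1$, use $s_1(H_k,q_k)\geq1-q_k$, and let
$k\to\infty$. If $H_{k+1}$ is infinite for some $k$, we use
Proposition~\ref{P:ren}~(a) and let $t\to\infty$. In both cases
$\lim_ts_t(H_0,q_0)\geq1-2u$. By Lemma~\ref{L:disc},
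$\vartheta(\de)\geq1-C\de/\Ga$.\qed

\subsection{The hierarchical group}

{\bf Proof of Theorem~\ref{T:hier}} The set $\om^n:=\{i\in\om_N:|i|\leq n\}$ is a
subgroup with $N^n$ elements. The sphere $\om^n\setminus\om^{n-1}$ has
$(1-1/N)N^n$ elements, so the total infection rate from $0$ into it is
$(1-1/N)\alpha_n$. We claim that
\begin{equation}\label{psibeta}
\tfrac14\beta_k\leq\psi(m)\leq\beta_k\qquad(N^{k-1}\leq m<N^k,\ k\geq1).
\end{equation}
The upper bound holds since $b(\om^{k-1})=(1-1/N)\beta_k$.

For the lower bound, let $H$ be a subgroup with $|H|<N^k$ and let $n\geq k$. Then
$H\cap\om^n$ is a proper subgroup of $\om^n$, so it has at most $N^n/2$ elements.
Its subgroup $H\cap\om^{n-1}$ has index at most $N$. Hence $H$ contains at most
$(1-1/N)N^n/2$ points of $\om^n\setminus\om^{n-1}$, which is half of this sphere.
Summing over $n\geq k$ gives $b(H)\geq\frac12(1-1/N)\beta_k\geq\frac14\beta_k$.

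The exponents $1/(m(m+1))$ with $N^{k-1}\leq m<N^k$ sum to $(N-1)N^{-k}$. So
(\ref{psibeta}) yields
\[
\tfrac14\prod_{k=1}^\infty\beta_k^{(N-1)N^{-k}}\leq\Ga\leq
\prod_{k=1}^\infty\beta_k^{(N-1)N^{-k}},
\]
and the theorem follows from Theorem~\ref{T:main}, with $c=1/(4C)$.\qed

\end{document}
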